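# A short proof of Hoshiga's lifespan bound for quasilinear wave systems with multiple speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoshiga proved the sharp bound $\liminf\varepsilon^2\log(1+T_\varepsilon)\ge 1/H$ for two-dimensional quasilinear wave systems with distinct speeds and quadratic null forms. We give a short proof of the full theorem. A Poisson equation for $(|x|^2-c^2t^2)v$ replaces all estimates for derivatives of the wave kernel, and a spectral projection handles non-diagonal coupling in the energy estimate. Only classical local existence theory, a Sobolev inequality and facts about free waves are quoted.

## 1. The theorem

Let $0<c_1<\dots<c_m$, $\Box_c=\partial_t^2-c^2\Delta$, and $\partial=(\partial_0,\partial_1,\partial_2)=(\partial_t,\nabla)$. Repeated Greek indices are summed over $0,1,2$, and repeated indices $a,b$ over $1,2$. For $u=(u^1,\dots,u^m)$ on $[0,T)\times\mathbb R^2$, consider
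$$
\Box_{c_i}u^i=F^i,\qquad F=A^{\alpha\beta}(\partial u)\partial_\alpha\partial_\beta u+B(\partial u),\qquad (u,\partial_tu)|_{t=0}=\varepsilon(f_0,f_1).\tag{1}
$$
The data are smooth and supported in $|x|\le M$. The $m\times m$ matrices $A^{\alpha\beta}=A^{\beta\alpha}$ are symmetric. Both $A$ and $B$ are smooth near $0$, with $A=O(|\partial u|)$ and $B=O(|\partial u|^2)$.

Call a constant tensor $\mathsf n$ *$c$-null* if $\mathsf n^{\alpha\beta\cdots}X_\alpha X_\beta\cdots=0$ whenever $X_0^2=c^2(X_1^2+X_2^2)$. We make two assumptions.

* The quadratic part of $F^i$ is
$$Q^i=\mathsf a_i^{\alpha\beta\mu}\partial_\mu u^i\partial_\alpha\partial_\beta u^i+\sum_j\mathsf b_{ij}^{\alpha\beta}\partial_\alpha u^j\partial_\beta u^j,$$
where $\mathsf a_i$ is $c_i$-null and $\mathsf b_{ij}$ is $c_j$-null.
* The cubic terms of $F^i$ that involve only $u^i$ are
$$\mathsf c_i^{\alpha\beta\mu\nu}\partial_\mu u^i\partial_\nu u^i\partial_\alpha\partial_\beta u^i+\mathsf d_i^{\alpha\beta\mu}\partial_\alpha u^i\partial_\beta u^i\partial_\mu u^i,$$
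where $\mathsf d_i$ is $c_i$-null.

These are the hypotheses of [H17, Theorem 1.1], apart from a smallness condition on $A$ that holds automatically for small solutions.

Let $u_0^i$ solve $\Box_{c_i}u_0^i=0$ with data $(f_0^i,f_1^i)$. Its radiation field is
$$\mathcal F^i(\rho,\omega)=\lim_{r\to\infty}r^{1/2}u_0^i\big((r-\rho)/c_i,\,r\omega\big),\qquad \rho\in\mathbb R,\ \omega\in S^1.$$
Let $\Theta_i(\omega)$ be the value of $\mathsf c_i^{\alpha\beta\mu\nu}X_\alpha X_\beta X_\mu X_\nu$ at $X=(-c_i,\omega)$, and put
$$
H=\max_{i,\rho,\omega}\Big\{-c_i^{-2}\,\Theta_i(\omega)\,\partial_\rho\mathcal F^i\,\partial_\rho^2\mathcal F^i\Big\}\ \ge 0.
$$

**Theorem.** *The lifespan $T_\varepsilon$ of the smooth solution of (1) satisfies*
$$\liminf_{\varepsilon\to0}\varepsilon^2\log(1+T_\varepsilon)\ge 1/H,$$
*where $1/0=\infty$.*

### Previous work

For $H>0$ this is the main theorem of Hoshiga [H17], who had earlier treated the case $Q=0$. Scalar blow-up results show that the constant cannot be improved in general; see [H17] and Alinhac [A].

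The proof in [H17] is the only one I know. It builds on the weighted $L^\infty$–$L^\infty$ estimates of Hoshiga and Kubo [HK], and refines them by a long case analysis of the differentiated wave kernel that uses lemmas from several other papers. It then works with five families of weighted supremum norms. Its energy inequality is quoted from [H06], whose global existence theorem, as described in [H17], assumes that $A$ is diagonal.

Proofs without kernel estimates exist for two related problems. Hidano [Hi] treats cubic multi-speed systems under the null condition. Cheng, Li, Xu and Zha [CLXZ] treat a scalar equation with a quadratic quasilinear null form. Neither result covers (1) or concerns the constant $1/H$.

### What is new

The contribution is the proof.

1. The whole inhomogeneous decay theory is Lemma 2. It needs one elementary bound for the undifferentiated kernel and the identity (12). It gives $|\partial v|\lesssim t^{-3/2}\log^3t$ even near $x=0$, so the interior needs no separate norm.
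2. The energy estimate is proved here, including the case of non-diagonal $A$ (Lemma 1).
3. There is a single bootstrap inequality, (5). Under it the top-order energy stays $O(\varepsilon)$.

Several ideas are borrowed. Vector fields and null forms are due to Klainerman, and the ghost weight to Alinhac [A]. Klainerman and Sideris [KS] used the scaling field to turn the wave equation into an elliptic one off the cone; see also [KW]. Identity (12) is a divergence-form version of their computation. Decoupling hyperbolic systems by spectral projections is classical; compare [T]. The Riccati equation along characteristics goes back to John and Hörmander (see [J], [Hö]) and is also used in [H17].

## 2. Preliminaries and the bootstrap

Write $r=|x|$, $\omega=x/r$, $\langle s\rangle=1+|s|$, and
$$q_j=r-c_jt,\qquad \sigma=\sum_j\langle q_j\rangle^{-1}.$$
The symbol $\|\cdot\|$ denotes the $L^2(\mathbb R^2)$ norm or the corresponding operator norm.

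Let $\Gamma=(\partial,\Omega,S)$, where $\Omega=x_1\partial_2-x_2\partial_1$ and $S=t\partial_t+x\cdot\nabla$. Then $\Box_c\Gamma^I=\widetilde\Gamma^I\Box_c$, where $\widetilde\Gamma$ has $S+2$ in place of $S$. The good derivatives for speed $c_j$ are $Z_j=\nabla+c_j^{-1}\omega\,\partial_t$. Put
$$
|v|_n=\sum_{|I|\le n}|\Gamma^Iv|,\qquad |\partial v|_n=\sum_{|I|\le n}|\partial\Gamma^Iv|,\qquad |Z_jv|_n=\sum_{|I|\le n}|Z_j\Gamma^Iv|,
$$
$$
Y_n[u](t)=\sum_j\sup_x\big(|u^j|_{n+1}+\langle q_j\rangle|\partial u^j|_n\big).
$$
We fix $k=30$ and $N=55$. The data are smooth, so we do not economize on derivatives.

### Quoted facts

**(F1) Local theory** ([M, Chapter 2], [J]). For small $\varepsilon$, (1) has a unique local smooth solution, and it vanishes for $r\ge c_mt+M$. It continues as long as $\partial u$ stays in a fixed small neighbourhood of $0$ and $\partial^2u$ stays bounded.

**(F2) Sobolev inequality** (Klainerman; see [CLXZ, §2]). For $v$ compactly supported in $x$, we have $\langle r\rangle^{1/2}|v|\lesssim\big\||v|_2\big\|$.

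**(F3) Free waves** (Poisson's formula and [Hö, §6.2]). If $\Box_cv=0$ with data supported in $r\le M$, then $|v|\lesssim\langle t\rangle^{-1/2}\sup_x|v|_1(0,x)$. For every $n$, $Y_n[u_0]\le C_n\langle t\rangle^{-1/2}$. For $l=1,2$, we have $|\partial_\rho^l\mathcal F^i|\lesssim\langle\rho\rangle^{-1/2-l}$ and
$$r^{1/2}\partial_t^lu_0^i-(-c_i)^l\partial_\rho^l\mathcal F^i(q_i,\omega)\to0\quad\text{as }t\to\infty,\text{ uniformly in }|q_i|\le t^{1/2}.$$

### Null forms

The identity $c_jtZ_j=\omega S+\omega^\perp\Omega-q_j\nabla$ gives
$$|Z_ju^j|_n\lesssim\langle t\rangle^{-1}Y_n[u].\tag{2}$$
With $\hat\omega=\partial q_j=(-c_j,\omega)$, we also have
$$
\partial_\alpha v=-c_j^{-1}\hat\omega_\alpha\partial_tv+O(|Z_jv|),\qquad
\partial_\alpha\partial_\beta v=c_j^{-2}\hat\omega_\alpha\hat\omega_\beta\partial_t^2v+O(|Z_j\partial v|).\tag{3}
$$
Contract a $c_j$-null tensor completely with gradients, Hessians or copies of $\hat\omega$. The product of the leading terms in (3) vanishes. So the result is bounded by products in which one derivative is replaced by $Z_j$.

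This structure survives differentiation. Indeed, $[\Gamma,\cdot\,]$ acts on $(\partial_\alpha)$ as zero or as the generator of a rotation or dilation, and these flows preserve the null cone. Applying $\Gamma$ to a null form therefore gives the Leibniz terms plus another null form.

Define
$$
\mathcal N_n=\sum_j\big(|Z_ju^j|_{k-1}|\partial u^j|_n+|\partial u^j|_{k-1}|Z_ju^j|_n\big)+|\partial u|_k^2|\partial u|_n,
$$
and $G_I=\widetilde\Gamma^IF-A^{\alpha\beta}\partial_\alpha\partial_\beta\Gamma^Iu$. While $|\partial u|_k$ is small,
$$
|F|_{n-1}\lesssim\mathcal N_n\quad(1\le n\le N),\qquad |G_I|\lesssim\mathcal N_N\quad(|I|\le N).\tag{4}
$$
To check the indices, note that each term is a product of factors $\partial\Gamma^Ju$ with $|J|\le n$ (respectively $|J|\le N$). The orders $|J|$ sum to at most $N+1=56$, so at most one exceeds $k-1$.

### The bootstrap

Fix $\tau_*>0$ with $H\tau_*<1$. Constants in $\lesssim$ and $O(\cdot)$ depend only on the equation, the data and $\tau_*$. Those in $\lesssim_K$ and $O_K(\cdot)$ may also depend on the number $K$ below. We always take $\varepsilon$ small depending on $K$. The symbol $o(\cdot)$ refers to $\varepsilon\to0$ with $K$ fixed, uniformly in all other variables.

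**Proposition.** *There is a constant $C_0$ such that the following holds for every $K\ge1$ and all $\varepsilon\le\varepsilon_0(K)$. Suppose that $T<T_\varepsilon$, that $\varepsilon^2\log(1+T)\le\tau_*$, and that on $[0,T]\times\mathbb R^2$*
$$
|\partial u^j|_k\le K\varepsilon\langle t\rangle^{-1/2}\langle q_j\rangle^{-3/4},\qquad j=1,\dots,m.\tag{5}
$$
*Then (5) holds with $C_0$ in place of $K$.*

This implies the Theorem. Choose $K>C_0$ so that (5) holds strictly at $t=0$. By continuity, (5) persists for all $t<T_\varepsilon$ with $\varepsilon^2\log(1+t)\le\tau_*$. By (F1), $\varepsilon^2\log(1+T_\varepsilon)\ge\tau_*$ for small $\varepsilon$. Now let $\tau_*\uparrow1/H$.

From now on we assume the hypotheses of the Proposition. Integrating (5) in $r$ from the edge of the support gives
$$Y_{k-1}[u]\lesssim_K\varepsilon\langle t\rangle^{-1/4}.\tag{6}$$

## 3. The energy stays bounded

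We prove that
$$E(t):=\big\||\partial u|_N\big\|\lesssim_K\varepsilon.\tag{7}$$

Write the commuted system as $g^{\alpha\beta}\partial_\alpha\partial_\beta\Gamma^Iu=G_I$, where
$$g^{\alpha\beta}\partial_\alpha\partial_\beta=\operatorname{diag}(\Box_{c_j})-A^{\alpha\beta}(\partial u)\partial_\alpha\partial_\beta.$$
For a triple $\psi=(\psi_0,\psi_1,\psi_2)$ of $m$-vectors, define
$$
(\mathcal L\psi)_0=\partial_t\psi_0+(g^{00})^{-1}\big(2g^{0a}\partial_a\psi_0+g^{ab}\partial_a\psi_b\big),\qquad(\mathcal L\psi)_a=\partial_t\psi_a-\partial_a\psi_0.
$$
Then $\mathcal L\,\partial\Gamma^Iu=((g^{00})^{-1}G_I,0,0)$.

Each component of $u$ needs its own ghost weight, but unequal weights destroy the symmetry of a non-diagonal system. We therefore split $\psi$ into $m$ approximate solutions of the whole system, and give each a scalar weight. Let
$$\mathcal H=\{\psi\in L^2(\mathbb R^2;\mathbb C^{3m}):\partial_1\psi_2=\partial_2\psi_1\}.$$
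Let $\pi_j$ keep the $j$-th entry of each $\psi_\alpha$ and set the others to zero.

**Lemma 1.** *There are operators $\Pi_j(t)$ on $\mathcal H$, preserving the regularity $C^1_tL^2\cap C_tH^1$, such that*
$$\|\Pi_j-\pi_j\|+\|[\mathcal L,\Pi_j]\|\lesssim_K\varepsilon^2\langle t\rangle^{-1}.$$

If $A$ is diagonal, one simply takes $\Pi_j=\pi_j$.

*Proof.* Let $\Lambda=\partial_1+\mathrm i\partial_2$. Then $\partial_a=R_a\Lambda$, where $R_a$ is the bounded Fourier multiplier $\xi_a/(\xi_1+\mathrm i\xi_2)$. Thus $\mathcal L=\partial_t-\mathcal M\Lambda$, where $\mathcal M=P^a(t,x)R_a$ for smooth matrices $P^a$. The last two entries of $\mathcal M\psi$ are $R_1\psi_0$ and $R_2\psi_0$, so $\mathcal M$ is a bounded operator on $\mathcal H$.

Define $\mathcal M_d$ by deleting the off-diagonal entries of $A$, and $\mathcal M_0$ by deleting all of $A$. Both commute with each $\pi_j$, and both are within $O_K(\varepsilon)$ of $\mathcal M$.

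On $\pi_j\mathcal H$ we have $\mathcal M_0^2=c_j^2(R_1^2+R_2^2)$, and $R_1^2+R_2^2$ is unitary. So the spectrum of this block of $\mathcal M_0$ lies on the circle $|z|=c_j$. Surround these $m$ circles by fixed disjoint closed annuli, with oriented boundaries $\gamma_j$. By a Neumann series, the resolvents of $\mathcal M$ and $\mathcal M_d$ are uniformly bounded on each $\gamma_j$, and the $j$-th block of $\mathcal M_d$ has its spectrum inside the $j$-th annulus. Hence
$$
\pi_j=\frac1{2\pi\mathrm i}\oint_{\gamma_j}(z-\mathcal M_d)^{-1}dz.
$$
Define $\Pi_j$ by the same integral with $\mathcal M$ in place of $\mathcal M_d$. Then
$$
\Pi_j-\pi_j=\frac1{2\pi\mathrm i}\oint_{\gamma_j}(z-\mathcal M)^{-1}(\mathcal M-\mathcal M_d)(z-\mathcal M_d)^{-1}dz.\tag{8}
$$
The off-diagonal entries of $A$ vanish to second order in $\partial u$. By (5), the middle factor and its commutators with $\partial_\alpha$ are $O_K(\varepsilon^2\langle t\rangle^{-1})$. Moreover,
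$$[\partial_\alpha,(z-\mathcal M)^{-1}]=(z-\mathcal M)^{-1}(\partial_\alpha P^a)R_a(z-\mathcal M)^{-1}$$
is uniformly bounded, and likewise for $\mathcal M_d$. This formula and the regularity assertion hold because the translated operator $P^a(t,\cdot+y)R_a$ is $C^1$ in $(t,y)$ in operator norm.

By (8) and the Leibniz rule, $\Pi_j-\pi_j$ and $[\partial_\alpha,\Pi_j]$ are $O_K(\varepsilon^2\langle t\rangle^{-1})$. Finally, $\Pi_j$ commutes with $\mathcal M$, so $[\mathcal L,\Pi_j]=[\partial_t,\Pi_j]-\mathcal M[\Lambda,\Pi_j]$. ∎

*Proof of (7).* For real $\psi$, let $e(\psi)=g^{00}\psi_0\cdot\psi_0-g^{ab}\psi_a\cdot\psi_b$, which is comparable to $|\psi|^2$. Use the weights
$$w_j=1+\int_{-\infty}^{q_j}\langle s\rangle^{-3/2}ds\in[1,5].$$
Expand $\partial_t(w_je(\psi))+2\partial_a(w_jg^{a\beta}\psi_\beta\cdot\psi_0)$. By symmetry, the terms containing derivatives of $\psi$ add up to $2w_j\big(g^{00}(\mathcal L\psi)_0\cdot\psi_0-g^{ab}(\mathcal L\psi)_a\cdot\psi_b\big)$. Therefore
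$$
\frac d{dt}\int w_je(\psi)\,dx=\int\mathcal Q_j(\psi)\,dx+O(\|\psi\|\|\mathcal L\psi\|),\tag{9}
$$
where
$$\mathcal Q_j(\psi)=2\partial_\alpha(w_jg^{\alpha\beta})\psi_\beta\cdot\psi_0-\partial_t(w_jg^{\alpha\beta})\psi_\alpha\cdot\psi_\beta.$$

Apply (9) to $\psi^{j,I}=\operatorname{Re}\Pi_j\partial\Gamma^Iu$ for $|I|\le N$, and set $\mathcal E=\sum_{j,I}\int w_je(\psi^{j,I})\,dx$. By Lemma 1 and (4),
$$\mathcal E\simeq E^2,\qquad\|\mathcal L\psi^{j,I}\|\lesssim_K\|\mathcal N_N\|+\varepsilon^2\langle t\rangle^{-1}E.$$
The form $\mathcal Q_j$ has bounded coefficients. Replacing $\psi^{j,I}$ by $\pi_j\partial\Gamma^Iu$ in $\int\mathcal Q_j$ therefore costs $O_K(\varepsilon^2\langle t\rangle^{-1}E^2)$. After this replacement, only the entries
$$(g^{\alpha\beta})_{jj}=\operatorname{diag}(1,-c_j^2,-c_j^2)^{\alpha\beta}-\mathsf a_j^{\alpha\beta\mu}\partial_\mu u^j+O(|\partial u|^2)$$
occur. Since $\partial w_j=\langle q_j\rangle^{-3/2}\hat\omega$, the constant part contributes exactly $-c_j^3\langle q_j\rangle^{-3/2}|Z_j\Gamma^Iu^j|^2$ to $\mathcal Q_j$. In the contribution of the second part, $\mathsf a_j$ is completely contracted with gradients, Hessians and $\hat\omega$. That contribution is thus $O(\mathcal N_N|\partial u|_N)$, and so is that of the third part.

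Put $D^2=\sum_j\big\|\langle q_j\rangle^{-3/4}|Z_ju^j|_N\big\|^2$. By (2), (5) and (6),
$$\|\mathcal N_N\|\lesssim_K\varepsilon\langle t\rangle^{-1/2}D+\big(\varepsilon\langle t\rangle^{-5/4}+\varepsilon^2\langle t\rangle^{-1}\big)E.$$
Altogether, for some constant $C$,
$$
\mathcal E'+C^{-1}D^2\lesssim_K\varepsilon\langle t\rangle^{-1/2}DE+\big(\varepsilon\langle t\rangle^{-5/4}+\varepsilon^2\langle t\rangle^{-1}\big)E^2.
$$
Absorbing $D$ by Young's inequality gives $\mathcal E'\lesssim_K(\varepsilon\langle t\rangle^{-5/4}+\varepsilon^2\langle t\rangle^{-1})\mathcal E$. Since $\mathcal E(0)\lesssim\varepsilon^2$ and $\varepsilon^2\log(1+T)\le\tau_*$, Gronwall's inequality proves (7). ∎

## 4. Decay with a small loss

**Lemma 2.** *Let $c>0$ and $\theta\ge0$. Let $v$ be smooth on $[0,T]\times\mathbb R^2$ and vanish for $r\ge c_mt+M$. If $|v|_3\le1$ at $t=0$ and $|\Box_cv|_2\le\langle t\rangle^{\theta-3/2}\sigma$, then*
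$$|v|_2+\langle r-ct\rangle|\partial v|\lesssim\langle t\rangle^{\theta-1/2}\log^3(2+t).$$
*The constant depends only on $c$, the $c_j$ and $M$.*

*Proof.* Fix $t$ and put $\ell=\log(2+t)$. Dividing $v$ by the constant $\langle t\rangle^\theta$ and working on $[0,t]$, we may assume $\theta=0$.

*Step 1: the function.* For $|y|=\lambda$, let $\vartheta$ be the angle between $x$ and $y$. We claim that
$$
\int\frac{d\vartheta}{\sqrt{h^2-|x-y|^2}}\le\frac{2\pi}{\sqrt{|h^2-(r+\lambda)^2|}},\tag{10}
$$
where integrals are taken over the set on which the radicand is positive. Put $p_\pm=h^2-(r\pm\lambda)^2$ and $z=\tan(\vartheta/2)$. The left side becomes
$$\int\frac{2\,dz}{\sqrt{(1+z^2)(p_-+p_+z^2)}}.$$
If $p_+>0$, use $p_-\ge p_+$. If $p_+<0$, drop the factor $1+z^2$. In both cases (10) follows.

Take $h=c(t-s)$. On the support of $v(s,\cdot)$ we have $\lambda\lesssim\langle s\rangle$. Since $\lambda(h+\lambda)^{-1/2}$ increases with $\lambda$,
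$$\lambda(h+r+\lambda)^{-1/2}\lesssim\langle s\rangle\langle t\rangle^{-1/2}.$$
Insert this and (10) into Duhamel's formula for $\Gamma^Iv$, $|I|\le2$, whose kernel is $(2\pi c)^{-1}(h^2-|x-y|^2)^{-1/2}$. In the $j$-th term of $\sigma$, substitute $\lambda=c_js+\rho$. Using (F3) for the initial data, we obtain
$$
\langle t\rangle^{1/2}|v|_2\lesssim1+\sum_j\int_{|\rho|\lesssim\langle t\rangle}\frac{d\rho}{\langle\rho\rangle}\int_0^t\frac{ds}{\sqrt{\langle s\rangle|s-s_j|}},\qquad s_j=\frac{ct-r-\rho}{c+c_j}.
$$
The set $|s-s_j|\le1$ contributes $O(1)$ to the inner integral. Elsewhere the integrand is at most $\langle s\rangle^{-1}+|s-s_j|^{-1}$. So the inner integral is $O(\ell)$, and
$$|v|_2\lesssim\langle t\rangle^{-1/2}\ell^2.\tag{11}$$
This proves the lemma for $t\le1$. Assume now that $t\ge1$ and $r\le c_mt+M$.

*Step 2: its derivatives.* The function $\phi=(r^2-c^2t^2)v$ satisfies
$$
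\boxed{\ \Delta\phi=t^2\Box_cv+\operatorname{div}\big(x\,(2S+3)v\big)+\big(\Omega^2-(S+1)(S+2)\big)v.\ }\tag{12}
$$
To verify this, let $Xv=\operatorname{div}(xv)$, an operator that commutes with $S$. Then subtract the second of the following identities from the first:
$$\Delta(r^2v)=(X^2+\Omega^2)v,\qquad t^2\partial_t^2v=(S+2-X)(S+1-X)v.$$

Since $\phi$ has compact support,
$$\nabla\phi(x)=\frac1{2\pi}\int\frac{x-y}{|x-y|^2}\,\Delta\phi(y)\,dy,$$
and only $|x-y|\lesssim t$ matters. We bound the contributions of the three terms of (12).

* The part of a circle $|y|=\lambda$ within distance $d$ of $x$ has length $O(d)$. Summing over dyadic $d$, the integral of $|x-y|^{-1}$ over the part of that circle with $|x-y|\ge1$ is $O(\ell)$. Hence $\int_{|y|\lesssim t}\sigma|x-y|^{-1}dy\lesssim\ell^2$. The first term contributes $O(t^{1/2}\ell^2)$.
* By (11), the field $y(2S+3)v$ and its divergence are $O(t^{1/2}\ell^2)$. Estimate directly on $|x-y|\le1$, and integrate by parts on $|x-y|\ge1$. The differentiated kernel is $O(|x-y|^{-2})$, so the second term contributes $O(t^{1/2}\ell^3)$.
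* The third term contributes $O(t\sup_y|v|_2)=O(t^{1/2}\ell^2)$.

Now $(r^2-c^2t^2)\nabla v=\nabla\phi-2xv$, so $|r-ct||\nabla v|\lesssim t^{-1/2}\ell^3$. Together with (11) and $t\partial_tv=Sv-x\cdot\nabla v$, this proves the lemma. ∎

We apply Lemma 2 to the solution. With $\delta=1/32$, we claim that
$$
Y_{k+1}[u-\varepsilon u_0]\lesssim_K\varepsilon^2\langle t\rangle^{\delta-1/2},\qquad Y_{k+1}[u]\lesssim_K\varepsilon\langle t\rangle^{\delta-1/2}.\tag{13}
$$
By (7) and (F2), $|\partial u|_{53}\lesssim_K\varepsilon\langle r\rangle^{-1/2}$. Integrating in $r$ gives the crude bound $Y_{52}[u]\lesssim_K\varepsilon\langle t\rangle$. Also, (5) and $\langle r\rangle\langle q_j\rangle\gtrsim\langle t\rangle$ give
$$|\partial u|_k^2|\partial u|_{52}\lesssim_K\varepsilon^3\langle t\rangle^{-3/2}\sigma.$$

Suppose that $Y_n[u]\lesssim_K\varepsilon\langle t\rangle^{\theta-1/2}$ for some $3\le n\le52$. Put $\theta'=\max(\theta-\frac14,0)$. By (4), (2) and (6),
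$$
|F|_{n-1}\lesssim_K\big(\langle t\rangle^{-1}Y_{k-1}[u]\,Y_n[u]+\varepsilon^3\langle t\rangle^{-3/2}\big)\sigma\lesssim_K\varepsilon^2\langle t\rangle^{\theta'-3/2}\sigma.
$$
By (1), every derivative of $u-\varepsilon u_0$ is $O(\varepsilon^2)$ at $t=0$. Lemma 2, applied to $\Gamma^I(u^i-\varepsilon u_0^i)$ for $|I|\le n-3$, and then (F3), give
$$
Y_{n-3}[u-\varepsilon u_0]\lesssim_K\varepsilon^2\langle t\rangle^{\theta'+\delta-1/2},\qquad Y_{n-3}[u]\lesssim_K\varepsilon\langle t\rangle^{\theta'+\delta-1/2}.
$$
Start from $(n,\theta)=(52,\frac32)$ and apply this step seven times. The values of $32\theta$ are $48,41,34,27,20,13,6,1$, and we end at $n=31=k+1$. This proves (13).

## 5. Removing the loss

Fix $i$, and drop it from $c_i,q_i,\mathsf c_i,\Theta_i,\mathcal F^i$. Let $\hat\omega=(-c,\omega)$.

Where $\varepsilon t\le\langle q\rangle^2$, we have $\langle t\rangle^\delta\lesssim\varepsilon^{-\delta}\langle q\rangle^{2\delta}$. There (13) gives
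$$
|\partial(u^i-\varepsilon u_0^i)|_k=o(\varepsilon)\langle t\rangle^{-1/2}\langle q\rangle^{-3/4},\tag{14}
$$
and the conclusion of the Proposition follows from (F3). It remains to treat
$$\mathcal W=\{\langle q\rangle^2\le\varepsilon t,\ t\le T\}.$$
In $\mathcal W$ we have $t\ge1/\varepsilon$, $r\simeq t$, and $\langle q_j\rangle\simeq t$ for $j\ne i$.

### The transport equation

For $|I|\le k$, put
$$U_I=\tfrac12(\partial_r-c^{-1}\partial_t)(r^{1/2}\Gamma^Iu^i),\qquad U=U_0,\qquad W=-c^{-1}\partial_tU.$$
By (2), (3) and (13), in $\mathcal W$ we have
$$
\begin{aligned}
r^{1/2}\partial_\alpha\Gamma^Iu^i&=\hat\omega_\alpha U_I+O_K(\varepsilon t^{\delta-1}),\\
r^{1/2}\partial_\alpha\partial_\beta\Gamma^Iu^i&=-c^{-1}\hat\omega_\alpha\hat\omega_\beta\partial_tU_I+O_K(\varepsilon t^{\delta-1}).
\end{aligned}\tag{15}
$$
In particular, (5) gives $|U|+|W|\lesssim_K\varepsilon$. The wave equation in polar coordinates reads
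$$
(\partial_r+c^{-1}\partial_t)U_I=-\frac{r^{1/2}}{2c^2}\widetilde\Gamma^IF^i-\frac{(\Omega^2+\frac14)\Gamma^Iu^i}{2r^{3/2}}.
$$
The last term is $O_K(\varepsilon t^{\delta-2})$.

Let $\mathcal C=\mathsf c^{\alpha\beta\mu\nu}\partial_\mu u^i\partial_\nu u^i\partial_\alpha\partial_\beta u^i$. By (13), each factor $\partial\Gamma^Ju$ with $|J|\le k+1$ is $O_K(\varepsilon t^{\delta-1/2})$. A good derivative gains a further $t^{-1}$ by (2). In $\mathcal W$, so does any factor involving $u^j$ with $j\neq i$. Every quadratic or cubic term of $F^i-\mathcal C$ has one of these gains, and all other terms are at least quartic. Thus
$$|F^i-\mathcal C|_k\lesssim_K\varepsilon^2t^{4\delta-2}=\varepsilon^2t^{-15/8}.$$
Define
$$
\mathcal C_I=\widetilde\Gamma^I\mathcal C-\mathsf c^{\alpha\beta\mu\nu}\partial_\mu u^i\partial_\nu u^i\partial_\alpha\partial_\beta\Gamma^Iu^i,\qquad
\mathcal D=\partial_r+\Big(\frac1c-\frac{\Theta U^2}{2c^3r}\Big)\partial_t.
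$$
Using (15) in the top-order term $\widetilde\Gamma^I\mathcal C-\mathcal C_I$, we obtain
$$
\mathcal DU_I=-\frac{r^{1/2}}{2c^2}\,\mathcal C_I+O_K(\varepsilon r^{-11/8}).\tag{16}
$$
Here $\mathcal C_0=0$. For $\Gamma^I=\partial_t$, we have $\mathcal C_I=\mathsf c^{\alpha\beta\mu\nu}\partial_t(\partial_\mu u^i\partial_\nu u^i)\partial_\alpha\partial_\beta u^i$, whose leading part by (15) is $-2c\,r^{-3/2}\Theta UW^2$. Hence
$$
\mathcal DU=O_K(\varepsilon r^{-11/8}),\qquad\mathcal DW=-\frac{\Theta}{c^2r}UW^2+O_K(\varepsilon r^{-11/8}).\tag{17}
$$

Take any point of $\mathcal W$ and follow the integral curve of $\mathcal D$ backwards. Along it $\omega$ is constant and $dt/dr=1/c+o(1)$. It therefore reaches a first point $(t_0,r_0\omega)$ with $\langle q_0\rangle^2=\varepsilon t_0$, where $q_0=r_0-ct_0$. We work on this arc, parametrized by $r$, and put
$$\eta=\varepsilon\langle q_0\rangle^{-3/4},\qquad\tau=\varepsilon^2\log(r/r_0).$$
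Since $r/r_0\lesssim\varepsilon t$, we have $0\le\tau\le\tau_*$.

Note that $\varepsilon t_0^{-3/8}=\varepsilon^{3/8}\eta$. Thus *the errors in (15), and the integrals along the arc of the errors in (16) and (17), are all $o(\eta)$.* This is what removes the dependence on $K$.

At the initial point, (14), (15) and (F3) give
$$
|U_I|\lesssim\eta,\qquad U=\varepsilon\partial_\rho\mathcal F(q_0,\omega)+o(\varepsilon),\qquad W=\varepsilon\partial_\rho^2\mathcal F(q_0,\omega)+o(\varepsilon).\tag{18}
$$

### First derivatives

By (17), $U$ changes by $o(\eta)$ along the arc, so $|U|\lesssim\eta$. Since $\mathcal Dq=\Theta U^2/(2c^2r)$, it follows that $|q-q_0|\lesssim\tau_*$. Hence
$$\langle q\rangle\simeq\langle q_0\rangle.\tag{19}$$

### Second derivatives

This is the only place where $H$ enters. Put
$$y=W/\varepsilon,\qquad y_0=\partial_\rho^2\mathcal F(q_0,\omega),\qquad\kappa=-c^{-2}\Theta(\omega)\,\partial_\rho\mathcal F(q_0,\omega).$$
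Since $|y|\lesssim_K1$, (17) and (18) give
$$y(\tau)=y_0+\kappa\int_0^\tau y(s)^2\,ds+o(1).$$
Without the $o(1)$ term, the solution is $y_*(\tau)=y_0/(1-\kappa y_0\tau)$. By the definition of $H$ we have $\kappa y_0\le H$, so
$$|y_*|\le\frac{|y_0|}{1-H\tau_*}\lesssim1.$$
Subtracting the two integral equations gives $|y-y_*|\le o(1)+C_K\int_0^\tau|y-y_*|\,ds$. By Gronwall's inequality, $y-y_*=o(1)$. Hence $|W|\lesssim\varepsilon$, and (15) yields
$$r^{1/2}|\partial^2u^i|\lesssim\varepsilon.\tag{20}$$

### Higher derivatives

Let $V_n=\eta+\sum_{|I|\le n}|U_I|$. By (15), $r^{1/2}|\partial u^i|_n\lesssim V_n$. We know that $V_0\lesssim\eta$. Suppose that $V_{n-1}\lesssim\eta$ for some $1\le n\le k$.

For $|I|\le n$, the term $\mathcal C_I$ is a linear combination of products
$$\partial\Gamma^{J_1}u^i\;\partial\Gamma^{J_2}u^i\;\partial^2\Gamma^{J_3}u^i,\qquad|J_1|+|J_2|+|J_3|\le n,\quad|J_3|<n.$$
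If $J_3\ne0$, both $|J_1|$ and $|J_2|$ are less than $n$. If $J_3=0$, at least one of them is. By the induction hypothesis and (20),
$$
r^{1/2}|\mathcal C_I|\lesssim\big(|\partial u^i|_{n-1}+|\partial^2u^i|\big)^2\,r^{1/2}|\partial u^i|_n\lesssim\varepsilon^2r^{-1}V_n.
$$
Integrating (16) and using (18), we get $V_n(\tau)\lesssim\eta+\int_0^\tau V_n(s)\,ds$. Since $\tau\le\tau_*$, Gronwall's inequality gives $V_n\lesssim\eta$.

By induction, $V_k\lesssim\eta$. With (19) and $r\simeq t$, this gives
$$|\partial u^i|_k\lesssim\varepsilon\langle t\rangle^{-1/2}\langle q\rangle^{-3/4}\quad\text{in }\mathcal W,$$
with a constant independent of $K$. This proves the Proposition, and hence the Theorem. ∎
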